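\documentclass[12pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dbQ}{\mathbb{Q}}
\newcommand{\dbR}{\mathbb{R}}
\newcommand{\dbZ}{\mathbb{Z}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}

\begin{document}

\title[The Hybrid $k$-Deck Problem]
{The Hybrid $k$-Deck Problem, Magnus Expansions, and Equal Sums of Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hybrid $k$-deck problem of Gabrys and Milenkovic asks for the least $k$ such that a binary word can be recovered from its subwords of length $k$, together with one copy of the word from which $t$ zeros were deleted.
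For long words, we prove that this is the least $k$ for which the Prouhet--Tarry--Escott problem has no solution of degree $k-1$ and size $t$.
In particular it exceeds $\sqrt{2t}$, whereas the earlier lower bounds were subpolynomial in $t$.
We also show that distinct words with the same $k$-deck may differ in at most $k^2-k+2$ positions, and that such words may become equal after $k+1$ deletions from each.
\end{abstract}

\maketitle

\section{Introduction}
Let $k$ be a positive integer.
By a \textbf{word} we mean a finite sequence of the letters $a$ and $b$, and by a \textbf{subword} a subsequence, not necessarily contiguous.
The \textbf{$k$-deck} of a word is the multiset of its subwords of length $k$.
Words $u,v$ are \textbf{$k$-equivalent}, written $u\sim_kv$, if each word of length at most $k$ occurs as a subword equally often in both.
For words of length $n\geq k$ this just means that the $k$-decks coincide.
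The least $k$ such that the $k$-deck determines every word of length $n$ has been studied in \cite{MMSSS91}, \cite{Sco97}, and elsewhere.
It is $O(\sqrt n)$ by Krasikov and Roditty \cite{KR97}, and at least $\exp(c\sqrt{\log n})$ by Dud\'ik and Schulman \cite{DS03}.
See \cite{AAH26} for recent results on special classes of words.

This paper is concerned with how close to each other two distinct $k$-equivalent words can be.
Motivated by DNA-based storage, Gabrys and Milenkovic \cite{GM17} posed the \textbf{hybrid $k$-deck problem}: find the least $k=f(n,t)$ such that every word of length $n$ is determined by its $k$-deck together with any one word obtained from it by deleting $t$ letters $a$.
They proved that
\[
\log_2t+2\leq f(n,t)\leq t+1\qquad(n\geq2t),
\]
and that the upper bound is attained for $t\leq4$.
The words of \cite{DS03} raise the lower bound to $\exp(c\sqrt{\log t})$.

Recall that a solution of the \textbf{Prouhet--Tarry--Escott problem} of degree $d\geq0$ and size $s$ is a pair of distinct multisets $A,B$, each of $s$ integers, such that
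\[
\sum_{\alpha\in A}\alpha^j=\sum_{\beta\in B}\beta^j,\qquad j=0,1,\ldots,d.
\]
Let $P(d)$ be the least size of a solution of degree $d$, and $P^*(d)$ the least size of one in which $A,B$ are sets.
Newton's identities and the pigeonhole principle give
\begin{equation}
\label{PTE bounds}
d+1\leq P(d)\leq P^*(d)\leq \frac{d(d+1)}2+1
\end{equation}
(see \cite{BI94} and \S\ref{section on examples}).
Our first result solves the hybrid problem, for long words, in terms of this classical function.

\begin{thmA}
For every $t\geq1$ and all sufficiently large $n$,
\[
f(n,t)=\min\{k\ |\ P(k-1)>t\}.
\]
In particular, $f(n,t)>\sqrt{2t}$ for such $n$.
\end{thmA}

Thus the upper bound $t+1$ is attained precisely when the Prouhet--Tarry--Escott problem has an \textsl{ideal} solution of size $t$, i.e., one of degree $t-1$.
Such solutions are known for $t\leq10$ and for $t=12$.

There is a parallel statement for substitutions of letters.
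Here one can even prescribe the places where the two words differ, up to a dilation.
We number the positions in a word starting from $0$.

\begin{thmB}
The following conditions on disjoint nonempty finite sets $A,B$ of positive integers are equivalent:
\begin{enumerate}
\item[(a)]
$A,B$ solve the Prouhet--Tarry--Escott problem of degree $k-1$;
\item[(b)]
there are $N\geq1$ and words $u\sim_kv$ such that $(u,v)$ reads $(a,b)$ at the positions in $NA$, reads $(b,a)$ at the positions in $NB$, and $u,v$ agree elsewhere.
\end{enumerate}
Consequently, the least Hamming distance between distinct $k$-equivalent words is $2P^*(k-1)$, which is at most $k^2-k+2$.
\end{thmB}

The best earlier upper bound for this distance that we know of is $\exp(O(\log^2k))$, again from \cite{DS03}.

When both letters may be deleted, we can dispense with the Diophantine condition, and obtain a linear bound:

\begin{thmC}
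For every $k\geq1$ there are distinct $k$-equivalent words which become equal after deleting $k$ letters $a$ and one letter $b$ from each of them.
\end{thmC}

Hence no deck of order less than $t$ suffices to correct $t$ arbitrary deletions.

The necessity of the power sum conditions in Theorems A and B is known.
It underlies the upper bounds of \cite{GM17} and of \cite{KR97}, \cite{Sco97}, respectively, and it appears in a related role in \cite{GSZ20}.
These conditions amount to $k$ equations, whereas $k$-equivalence imposes exponentially many.
What is new here is that all the remaining equations can be solved by a suitable choice of the part which the two words have in common.
The words we obtain are very long, so our results do not improve the bounds for the ordinary $k$-deck problem.

The proofs take place in the free nilpotent group of class $k$, where $k$-equivalence becomes equality by means of the \textsl{Magnus expansion} (\S\ref{section on preliminaries}).
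If $u$ and $v$ differ in $m$ places, then $uv^{-1}$ is a product of $m$ conjugates of short elements.
In \S\ref{section on conjugates} we turn each solution of the Prouhet--Tarry--Escott problem into a trivial product of this form.
The conjugating elements involve inverses of letters, and these are removed using the \textsl{absorbing words} of \S\ref{section on absorbing words}.
For Theorem C we start instead from equal power sums of real numbers, and lift a relation from the scaling limit of the group (\S\ref{section on limits}).

\section{Preliminaries on the Magnus expansion}
\label{section on preliminaries}
We fix $k\geq1$, and view words as elements of the free group $F$ on $a,b$.
The length of a word $u$ is denoted by $|u|$.
Let $\mathcal A$ be the algebra of real polynomials in non-commuting variables $X,Y$, modulo the terms of degree $>k$.
The \textbf{Magnus expansion} is the homomorphism $\mu\colon F\to\mathcal A^\times$ with $\mu(a)=1+X$ and $\mu(b)=1+Y$.
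For a word $u$, the coefficients of $\mu(u)$ are the numbers of occurrences of its subwords of length $\leq k$.

It will be convenient to compose $\mu$ with the automorphism $X\mapsto e^X-1$, $Y\mapsto e^Y-1$ of $\mathcal A$.
This gives the homomorphism $a\mapsto e^X$, $b\mapsto e^Y$.
Let $\Gamma$ be its image.
We use the same symbol for an element of $F$ and its image in $\Gamma$.
Thus $u\sim_kv$ if and only if $u=v$ in $\Gamma$.
An element of $\Gamma$ is \textbf{positive} if it is the image of a word.

Let $\frg_\dbQ$ (resp., $\frg$) be the Lie subalgebra of $\mathcal A$ generated by $X,Y$ over $\dbQ$ (resp., $\dbR$).
By the Baker--Campbell--Hausdorff formula, $\exp\frg_\dbQ$ and $G=\exp\frg$ are groups, and they contain $\Gamma$.
We write $\Ad(g)z=gzg^{-1}$.
For $g\in F$ and $p,q\in\Gamma$, let $g(p,q)\in\Gamma$ be the result of substituting $p,q$ for $a,b$.
This substitution is induced by the endomorphism $X\mapsto\log p$, $Y\mapsto\log q$ of $\mathcal A$, so $g(p,q)$ depends only on the image of $g$ in $\Gamma$.

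Let $\Gamma_d$ consist of all $g\in\Gamma$ such that $g-1$ has no terms of degree $<d$.
Then $\Gamma_1=\Gamma$ and $\Gamma_{k+1}=1$.
For $g\in\Gamma_d$ let $\lambda_d(g)$ be its component of degree $d$.
The map $\lambda_d$ is a homomorphism into the additive group of $\mathcal A$.
It is invariant under conjugation by $\Gamma$, and its kernel is $\Gamma_{d+1}$.
For $h\in\Gamma_d$ and $g\in\Gamma$ one has $hgh^{-1}g^{-1}\in\Gamma_{d+1}$ and
\begin{equation}
\label{commutator}
\lambda_{d+1}(hgh^{-1}g^{-1})=[\lambda_d(h),\lambda_1(g)].
\end{equation}
By the theorem of Magnus and Witt \cite[\S5.7]{MKS66}, the group $L_d=\lambda_d(\Gamma_d)$ is the $\dbZ$-span of the Lie monomials of degree $d$ in $X,Y$.
In particular, it is a lattice in the degree $d$ part of $\frg$, and
\begin{equation}
\label{generation}
L_{d+1}=[L_d,X]+[L_d,Y].
\end{equation}

For $z\in\mathcal A$ let $|z|$ be the largest absolute value of a coefficient of $z$.
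For $g\in G$ with homogeneous components $g_{(d)}$ we set
\[
\|g\|=\max_{1\leq d\leq k}|g_{(d)}|^{1/d}.
\]

\begin{lem}
\label{norm}
\begin{enumerate}
\item[(a)]
For $g,h\in G$ one has $\|gh\|\leq\|g\|+\|h\|$ and $\|g^{-1}\|=\|g\|$.
For a word $u$ one has $\|u\|\leq|u|$.
\item[(b)]
Fix $h\in[F,F]$ and $y\in\Gamma$.
Then $\|h(W,y)\|=O(|W|^{1-1/k})$, as $W$ ranges over the nonempty words.
\end{enumerate}
\end{lem}
\begin{proof}
(a) \quad
A coefficient of degree $d$ in $gh$ has absolute value at most $\sum_{j=0}^d\|g\|^j\|h\|^{d-j}\leq(\|g\|+\|h\|)^d$.
The anti-automorphism $X\mapsto-X$, $Y\mapsto-Y$ of $\mathcal A$ acts as $-1$ on $\frg$, so it maps $g$ to $g^{-1}$.
Finally, $\|a\|=\|b\|=1$.

(b) \quad
We obtain $h(W,y)$ from $\mu(h)$ by substituting $W-1$ for $X$ and $y-1$ for $Y$.
As $h(a,1)=1$, each non-constant monomial of $\mu(h)$ involves $Y$.
Since $y-1$ has no constant term, it follows that the coefficients of degree $d\geq1$ in $h(W,y)$ are $O(|W|^{d-1})$.
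\end{proof}

The next fact is the standard Ore property of monoids of subexponential growth.

\begin{lem}
\label{Ore}
Every element of $\Gamma$ has the form $pq^{-1}$ for some words $p,q$.
\end{lem}
\begin{proof}
Let $p,q$ be words, and consider the $2^r$ products of $r$ factors, each equal to $p$ or $q$.
Their Magnus expansions have integer coefficients of size $O(r^k)$.
So for large $r$, two different sequences of factors have the same product in $\Gamma$.
Cancelling their common initial factors, we get $pp'=qq'$, i.e., $p^{-1}q=p'(q')^{-1}$, for some words $p',q'$.
Therefore the elements of the stated form constitute a subgroup, which contains $a$ and $b$.
\end{proof}

Finally, consider words
\begin{equation}
\label{u and v}
u=c_1u_1c_2u_2\cdots c_mu_m,\qquad v=c_1v_1c_2v_2\cdots c_mv_m,
\end{equation}
and let $p_i=c_1v_1\cdots c_{i-1}v_{i-1}c_i$ be the prefix of $v$ which precedes $v_i$.
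Replacing $v_m,\ldots,v_1$ by $u_m,\ldots,u_1$, one at a time, we see that
\begin{equation}
\label{difference}
uv^{-1}=\prod_{i=1}^mp_i(u_iv_i^{-1})p_i^{-1}.
\end{equation}
All products are taken in increasing order of the index, and $v_0$ will stand for the empty word.

\section{Absorbing words}
\label{section on absorbing words}
Here we construct a single word, of length $O(R)$, which remains positive when it is multiplied by any element of norm at most $R$.
We use dilated blocks as digits, much as in the usual estimates of word length in nilpotent groups (see \cite{Gui73}).

\begin{lem}
\label{digits}
There is a constant $C_0=C_0(k)$ such that for all $1\leq d\leq k$ and all real $R\geq1$ there is a word $V$ with $|V|\leq C_0R$ and with the following property:
for every $z\in L_d$ with $|z|\leq R^d$ there is a word $V'$ such that
\[
|V'|\leq C_0R,\qquad V'V^{-1}\in\Gamma_d,\qquad \lambda_d(V'V^{-1})=z.
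\]
\end{lem}
\begin{proof}
Let $z_1,\ldots,z_s$ list the elements of a basis of $L_d$ and their negatives.
By Lemma \ref{Ore}, $z_i=\lambda_d(p_iq_i^{-1})$ for some words $p_i,q_i$ with $p_iq_i^{-1}\in\Gamma_d$.
Let $p_{ij},q_{ij}$ be obtained from $p_i,q_i$ by repeating each letter $2^j$ times.
This multiplies the components of degree $d$ by $2^{jd}$, so $p_{ij}q_{ij}^{-1}\in\Gamma_d$ and $\lambda_d(p_{ij}q_{ij}^{-1})=2^{jd}z_i$.

There is an integer $J\geq1$, with $2^J=O(R)$, such that every $z\in L_d$ with $|z|\leq R^d$ can be written as $\sum_in_iz_i$ with integers $0\leq n_i<2^{Jd}$.
Let $V$ be the concatenation of $2^d$ copies of each word $q_{ij}$, where $1\leq i\leq s$ and $0\leq j<J$.

Given $z$, write $n_i=\sum_{j<J}n_{ij}2^{jd}$ with $0\leq n_{ij}<2^d$.
Let $V'$ be obtained from $V$ by replacing $n_{ij}$ copies of $q_{ij}$ by $p_{ij}$, for all $i,j$.
By (\ref{difference}), $V'V^{-1}$ is a product of conjugates of the corresponding elements $p_{ij}q_{ij}^{-1}$.
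Hence it lies in $\Gamma_d$, and $\lambda_d(V'V^{-1})=z$.
Both $V$ and $V'$ have length $O(2^J)=O(R)$.
\end{proof}

\begin{prop}
\label{absorber}
There is a constant $C=C(k)$ such that for every real $R\geq1$ there is a word $W_R$, with $|W_R|\leq CR$, for which $gW_R$ is positive whenever $g\in\Gamma$ and $\|g\|\leq R$.
\end{prop}
\begin{proof}
We prove the assertion with $g$ restricted to $\Gamma_d$, by descending induction on $d$.
For $d=k+1$ take the empty word.

Let $d\leq k$, and take $V$ as in Lemma \ref{digits}.
Let $W'$ be the word which the induction hypothesis provides for $\Gamma_{d+1}$ and the radius $(2C_0+1)R$.
The word $VW'$ has length $O(R)$.
Given $g\in\Gamma_d$ with $\|g\|\leq R$, choose $V'$ as in Lemma \ref{digits} for $z=\lambda_d(g)$.
Then $g'=(V')^{-1}gV$ is conjugate to $g(V'V^{-1})^{-1}$, so it lies in $\Gamma_{d+1}$.
By Lemma \ref{norm}(a), $\|g'\|\leq(2C_0+1)R$.
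Hence $g'W'$ is positive, and so is $gVW'=V'g'W'$.
\end{proof}

Since $a^{-1}W_R$ and $b^{-1}W_R$ are positive, $W_R$ contains both letters.

\section{Products of conjugates}
\label{section on conjugates}
The following lemma is a well-known consequence of the Baker--Campbell--Hausdorff formula.
It is behind the existence of \textsl{special expansions} of free groups (see \cite{AT12}, \cite{Mas18}).
We include the short proof.

\begin{lem}
\label{conjugates}
Let $z_1,\ldots,z_m\in\frg_\dbQ$ have sum $0$, and let $\frh$ be the Lie algebra over $\dbQ$ which they generate.
Then $\prod_{i=1}^mh_ie^{z_i}h_i^{-1}=1$ for some $h_1,\ldots,h_m\in\exp\frh$.
\end{lem}
\begin{proof}
Let $\frh=\frh^1\supseteq\frh^2\supseteq\cdots$ be the lower central series, so that $\frh^{r+1}=\sum_i[\frh^r,z_i]$ and $\frh^{k+1}=0$.
When all the $h_i$ are $1$, the logarithm of the product lies in $\frh^2$.

Suppose that for some choice of the $h_i$ this logarithm lies in $\frh^{r+1}$, where $r\geq1$.
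Write it as $\sum_i[\zeta_i,z_i]$ with $\zeta_i\in\frh^r$.
One has
\[
\Ad(e^{-\zeta_i}h_i)z_i\equiv\Ad(h_i)z_i-[\zeta_i,z_i]\pmod{\frh^{r+2}},
\]
and $[\zeta_i,z_i]$ is central modulo $\frh^{r+2}$.
So after replacing each $h_i$ by $e^{-\zeta_i}h_i$, the logarithm of the product lies in $\frh^{r+2}$.
We conclude by induction.
\end{proof}

For a positive integer $\ell$ let $\theta_\ell$ be the automorphism $X\mapsto\ell X$, $Y\mapsto Y$ of $\mathcal A$.

\begin{lem}
\label{integrality}
Let $h\in\exp[\frg_\dbQ,\frg_\dbQ]$.
Then $\theta_\ell(h)\in\Gamma$ for all multiples $\ell$ of some positive integer.
\end{lem}
\begin{proof}
Every nonzero Lie monomial of degree $\geq2$ involves $X$.
Hence $\log\theta_\ell(h)$ is a polynomial in $\ell$, with coefficients in $\frg_\dbQ$ and with no constant term.
The exponentials $p(\ell)$ of all such polynomials form a group.
It suffices to show that each $p(\ell)$ is a finite product of elements $c^{\varphi(\ell)}=\exp(\varphi(\ell)\log c)$, with $c\in\Gamma$ and $\varphi\in\ell\,\dbQ[\ell]$.

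Suppose that $\log p(\ell)$ has no terms of degree $<d$ in $X,Y$.
Its component of degree $d$ can be written as $\sum_j\varphi_j(\ell)\lambda_d(c_j)$, with $c_j\in\Gamma_d$ and $\varphi_j\in\ell\,\dbQ[\ell]$.
The logarithm of $\bigl(\prod_jc_j^{\varphi_j(\ell)}\bigr)^{-1}p(\ell)$ then has no terms of degree $\leq d$.
After $k$ such steps we reach $1$.
\end{proof}

From now on we consider numbers $t_1<\cdots<t_m$ and nonzero integers $e_1,\ldots,e_m$ such that
\begin{equation}
\label{moments}
\sum_{i=1}^me_it_i^j=0,\qquad j=0,1,\ldots,k-1.
\end{equation}
For $\zeta,z\in\frg$ we have $\Ad(e^{t\zeta})z=\sum_{j<k}t^j(\ad\zeta)^jz/j!$.
Therefore (\ref{moments}) implies that
\begin{equation}
\label{linear relation}
\sum_{i=1}^me_i\Ad(e^{t_i\zeta})z=0.
\end{equation}

\begin{prop}
\label{law}
Suppose that (\ref{moments}) holds and the $t_i$ are integers.
Then there are $\ell\geq1$ and elements $g_i\in[F,F]a^{\ell t_i}$ such that
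\[
\prod_{i=1}^mg_ib^{e_i}g_i^{-1}=1\quad\text{in }\Gamma.
\]
\end{prop}
\begin{proof}
By (\ref{linear relation}), Lemma \ref{conjugates} applies to $z_i=e_i\Ad(e^{t_iX})Y$.
It gives elements $h_i\in\exp\frh$ with
\begin{equation}
\label{rational law}
\prod_{i=1}^m(h_ia^{t_i})b^{e_i}(h_ia^{t_i})^{-1}=1.
\end{equation}
The linear part of $\log h_i$ is a rational multiple of $Y$, and the linear part of $z_i$ is $e_iY\neq0$.
Multiplying $h_i$ on the right by $e^{rz_i}$, with $r\in\dbQ$, does not affect (\ref{rational law}).
We may therefore assume that $\log h_i\in[\frg_\dbQ,\frg_\dbQ]$.

By Lemma \ref{integrality}, there is $\ell\geq1$ such that all the $\theta_\ell(h_i)$ lie in $\Gamma$.
They have no linear terms, so they are images of elements of $[F,F]$.
Now apply $\theta_\ell$ to (\ref{rational law}).
\end{proof}

\section{Proof of Theorems A and B}
Both theorems are consequences of the following statement.

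\begin{thm}
\label{realization}
Suppose that (\ref{moments}) holds and the $t_i$ are positive integers.
Let $y\in F$, and let $u_i,v_i$ be words with $u_iv_i^{-1}=y^{e_i}$, $i=1,\ldots,m$.
Then there are words $c_1,\ldots,c_m$, and a word $U$ containing both letters, such that:
\begin{enumerate}
\item[(a)]
the words $u,v$ of (\ref{u and v}) are $k$-equivalent;
\item[(b)]
each letter occurs in the prefix $p_i$ exactly $t_i$ times as often as in $U$.
\end{enumerate}
\end{thm}
\begin{proof}
Take $\ell$ and $g_1,\ldots,g_m$ as in Proposition \ref{law}, and set $t_0=0$, $g_0=1$.
Then $g_{i-1}^{-1}g_i=s_ia^{\ell(t_i-t_{i-1})}$ for some $s_i\in[F,F]$.

Let $W=W_R$ be as in Proposition \ref{absorber}, and put $\bar g_i=g_i(W,y)$.
We have
\begin{equation}
\label{filler}
v_{i-1}^{-1}\bar g_{i-1}^{-1}\bar g_i=\bigl(v_{i-1}^{-1}s_i(W,y)\bigr)W^{\ell(t_i-t_{i-1})}.
\end{equation}
The elements $v_{i-1},s_i,y$ do not depend on $R$.
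So by Lemma \ref{norm}, the factor in parentheses has norm $O(R^{1-1/k})$.
We fix $R$ so large that this norm is at most $R$ for every $i$.
As $\ell(t_i-t_{i-1})\geq1$, the element (\ref{filler}) is then positive.
Let $c_i$ be a word which represents it.

By induction on $i$, $p_i=\bar g_i$ in $\Gamma$.
Comparing linear parts, we get (b) with $U=W^\ell$.
Further, (\ref{difference}) gives $uv^{-1}=\prod_i\bar g_iy^{e_i}\bar g_i^{-1}$ in $\Gamma$.
This product arises from the one in Proposition \ref{law} by substituting $W,y$ for $a,b$, so it equals $1$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Suppose first that distinct words $u\sim_kv$ are obtained from the same word $w$ by inserting $t$ letters $a$.
Following \cite{GM17}, record for each inserted letter the number of letters $b$ which precede it.
This gives multisets $A$ and $B$ of size $t$.
They are distinct, because together with $w$ they determine $u$ and $v$.
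Counting the occurrences of the subword $b^ja$, we find that $\sum_{\alpha\in A}\binom\alpha j=\sum_{\beta\in B}\binom\beta j$ for $0\leq j<k$.
Hence $P(k-1)\leq t$.
Thus $P(k-1)>t$ implies that $f(n,t)\leq k$.

Conversely, suppose that there is a solution $A,B$ of degree $k-1$ and size $s\leq t$.
After cancelling common elements and translating, we may assume that $A,B$ are disjoint and consist of positive integers.
Let $t_1<\cdots<t_m$ be the integers which occur, and let $e_i$ be the multiplicity of $t_i$ in $A$ minus its multiplicity in $B$.
Then (\ref{moments}) holds.
We apply Theorem \ref{realization} with $y=a$, where $(u_i,v_i)=(a^{e_i},\emptyset)$ if $e_i>0$, and $(u_i,v_i)=(\emptyset,a^{-e_i})$ if $e_i<0$.

The resulting words $u\sim_kv$ are both obtained from $c_1\cdots c_m$ by inserting $s$ letters $a$.
By Theorem \ref{realization}(b), the multisets recording these insertions are $NA$ and $NB$, where $N>0$ is the number of letters $b$ in $U$.
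Hence $u\neq v$.
Appending $a^{t-s}b^r$ to both words, for arbitrary $r\geq0$, we conclude that $f(n,t)>k$ for all large $n$.

This proves the formula.
If $P(k-1)>t$, then $k(k-1)\geq2t$ by (\ref{PTE bounds}), so $k>\sqrt{2t}$.
\end{proof}

\begin{proof}[Proof of Theorem B]
(b)$\Rightarrow$(a): \quad
The number of occurrences of subwords of length $j+1$ which end with $a$ is the sum of $\binom rj$ over all positions $r$ carrying the letter $a$ (cf.\ \cite{KR97}, \cite{Sco97}).
Hence $NA,NB$ have equal power sums for all exponents $j<k$, and so do $A,B$.

(a)$\Rightarrow$(b): \quad
Let $t_1<\cdots<t_m$ be the elements of $A\cup B$.
For $t_i\in A$ take $e_i=1$ and $(u_i,v_i)=(a,b)$.
For $t_i\in B$ take $e_i=-1$ and $(u_i,v_i)=(b,a)$.
Apply Theorem \ref{realization} with $y=ab^{-1}$.
The letters $u_i,v_i$ then occupy the position $|p_i|=t_i|U|$, so we may take $N=|U|$.

For the last assertion, we may prefix a letter to two given $k$-equivalent words, so that they agree at position $0$.
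If they are distinct, then the sets of positions where they read $(a,b)$ and $(b,a)$ have the same nonzero size, and the equivalence applies.
The upper bound follows from (\ref{PTE bounds}).
\end{proof}

\section{Scaling limits}
\label{section on limits}
We now regard $G$ as the asymptotic cone of $\Gamma$, in the spirit of \cite{Pan83}.
Only elementary properties of this construction will be needed.

Fix a non-principal ultrafilter on the set of positive integers $R$.
Limits, the symbol $o(\cdot)$, and the phrase ``almost all $R$'' will refer to it.
Let $\delta_R$ be the automorphism $X\mapsto X/R$, $Y\mapsto Y/R$ of $\mathcal A$.
It preserves $G$, and $\|\delta_R(g)\|=\|g\|/R$.
A sequence $g=(g(R))_R$ in $\Gamma$ is \textbf{moderate} if $\|g(R)\|=O(R)$.
Its \textbf{scaling limit} is then $\lim\delta_R(g(R))\in G$.

By Lemma \ref{norm}(a), the moderate sequences form a group, and the scaling limit is a homomorphism into $G$.
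It is surjective.
Indeed, for $s\in\dbR$ the sequences $a^{\lfloor sR\rfloor}$ and $b^{\lfloor sR\rfloor}$ have scaling limits $e^{sX}$ and $e^{sY}$, and these elements generate $G$.

Let $\Omega_0$ be the set of all $\gamma\in G$ such that every moderate sequence with scaling limit $\gamma$ is positive for almost all $R$.
Let $\Omega$ be its interior in $G$.

\begin{lem}
\label{Omega}
\begin{enumerate}
\item[(a)]
$\Omega$ is closed under multiplication.
\item[(b)]
$\Omega$ contains elements arbitrarily close to $1$.
\item[(c)]
In every element of $\Omega$, the coefficients of $X$ and $Y$ are $>0$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) \quad
Let $\gamma,\gamma'\in\Omega_0$ and let $g$ have scaling limit $\gamma\gamma'$.
Choose $h$ with scaling limit $\gamma$.
Then $h$ and $h^{-1}g$ are positive for almost all $R$, whence so is $g$.
Thus $\Omega_0$ is a semigroup, and therefore so is its interior.

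(b) \quad
Let $\varepsilon>0$, and let $\omega$ be the scaling limit of the words $W_{\varepsilon R}$ of Proposition \ref{absorber} (which are defined for $R\geq1/\varepsilon$).
Then $\|\omega\|\leq C\varepsilon$.
If $g$ has scaling limit $\gamma\omega$ with $\|\gamma\|<\varepsilon$, then $\|g(R)W_{\varepsilon R}^{-1}\|\leq\varepsilon R$ for almost all $R$, and for these $R$ the element $g(R)$ is positive.
Hence $\omega\in\Omega$.

(c) \quad
These coefficients are $\geq0$ on $\Omega_0$, and $\Omega$ is open.
\end{proof}

The next proposition lifts linear relations in $\frg$ to exact relations in $\Gamma$.
It is here that the presence of both letters is used.

\begin{prop}
\label{lifting}
Let $x_1,\ldots,x_m\in\{a,b\}$, where both letters occur, and let $e_1,\ldots,e_m\in\{\pm1\}$.
Suppose that $\gamma_1,\ldots,\gamma_m\in G$ satisfy
\[
\sum_{i=1}^me_i\Ad(\gamma_i)\log x_i=0.
\]
Then there are moderate sequences $g_i$, with scaling limits $\gamma_i$, such that $\prod_{i=1}^mg_ix_i^{e_i}g_i^{-1}=1$ for almost all $R$.
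\end{prop}
\begin{proof}
Take any moderate sequences $g_i$ with scaling limits $\gamma_i$, and set $E=\prod_ig_ix_i^{e_i}g_i^{-1}$.
By the assumption,
\[
\delta_R(E)=\prod_{i=1}^m\exp\bigl(R^{-1}e_i\Ad(\delta_R(g_i))\log x_i\bigr)=1+o(R^{-1}).
\]
Hence the component of $E$ of degree $d+1$ is $o(R^d)$, for every $d$.
The linear part of the assumption shows that $E\in\Gamma_2$.

Suppose that $1\leq d<k$ and that $E\in\Gamma_{d+1}$ for almost all $R$.
By (\ref{generation}), the map $L_d\times L_d\to L_{d+1}$, $(z,z')\mapsto[z,X]+[z',Y]$, is onto, so it has an additive section.
We may therefore write
\[
\lambda_{d+1}(E)=[z,X]+[z',Y],\qquad z,z'\in L_d,\quad |z|,|z'|=o(R^d).
\]
Choose indices $p,q$ with $x_p=a$ and $x_q=b$.
Lemma \ref{digits}, applied with the radius $\max(1,|z|^{1/d},|z'|^{1/d})$, yields $h,h'\in\Gamma_d$ of norm $o(R)$ such that $\lambda_d(h)=-e_pz$ and $\lambda_d(h')=-e_qz'$.
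We set $h=h'=1$ for those $R$ where they are undefined or one of them has norm $>R$.
Then $h,h'$ are moderate, with scaling limit $1$.

Now replace $g_p$ by $hg_p$ and $g_q$ by $h'g_q$.
This keeps the scaling limits, and hence also the above estimate for $E$.
By (\ref{commutator}), for almost all $R$ the new product lies in $\Gamma_{d+1}$, and its image under $\lambda_{d+1}$ is $\lambda_{d+1}(E)-[z,X]-[z',Y]=0$.
So it lies in $\Gamma_{d+2}$.
After $k-1$ steps we arrive at $\Gamma_{k+1}=1$.
\end{proof}

\section{Proof of Theorem C}
By Lemma \ref{Omega}(b), we may choose $\zeta\in\frg$ with $e^\zeta\in\Omega$.
The set of all $s>0$ with $e^{s\zeta}\in\Omega$ is open, nonempty, and closed under addition.
Hence it contains an interval $(s_0,\infty)$.

Take a real polynomial of degree $k$ with $k$ distinct real roots, and add to it a small nonzero constant.
The new polynomial again has $k$ distinct real roots, all different from the old ones.
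By Newton's identities, the two sets of roots have equal power sums for all exponents $j<k$.
This property is preserved by affine maps.
So there are real numbers $t_1<\cdots<t_{2k}$ and signs $e_1,\ldots,e_{2k}$ which satisfy (\ref{moments}), and such that $t_1$ and all the differences $t_{i+1}-t_i$ exceed $s_0$.
Exactly $k$ of the signs are positive.
Consider the map
\[
\Phi\colon G^{2k}\to[\frg,\frg],\qquad \Phi(\rho_1,\ldots,\rho_{2k})=\sum_{i=1}^{2k}e_i\Ad(\rho_i)X.
\]
By (\ref{linear relation}), it vanishes at $\rho^0=(e^{t_1\zeta},\ldots,e^{t_{2k}\zeta})$.

\begin{lem}
\label{submersion}
$\Phi$ is a submersion at $\rho^0$.
\end{lem}
\begin{proof}
The image of the differential is $[\frg,M]$, where $M$ is the span of the elements $\Ad(e^{t_i\zeta})X$.
By the Vandermonde determinant, $M$ is also the span of the elements $(\ad\zeta)^jX$, $j\geq0$.
Let $\fra$ be the Lie subalgebra generated by $M$.
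Then $\fra=M+[\fra,\fra]$ and $[\fra,\fra]=[\fra,M]$.
Also, $\fra$ and $[\fra,\fra]$ are stable under $\ad\zeta$.

By Lemma \ref{Omega}(c), $\zeta$ and $X$ span $\frg$ modulo $[\frg,\frg]$, so they generate the nilpotent Lie algebra $\frg$.
Hence $\frg=\dbR\zeta+\fra$, and
\[
[\frg,\frg]=[\zeta,M]+[\fra,\fra]\subseteq[\frg,M].
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem C]
Choose $\omega\in\Omega$ close to $1$.
By Lemma \ref{submersion}, there is $(\rho_1,\ldots,\rho_{2k})$ close to $\rho^0$ such that
\[
Y-\Ad(\omega)Y+\sum_{i=1}^{2k}e_i\Ad(\rho_i)X=0.
\]
Let $m=2k+2$ and $\gamma_0=1$, and let $\gamma_1,\ldots,\gamma_m$ be the elements
\[
e^\zeta,\quad e^\zeta\omega,\quad e^\zeta\rho_1,\ \ldots,\ e^\zeta\rho_{2k}.
\]
Since $\Omega$ is open, our choices ensure that $\gamma_{i-1}^{-1}\gamma_i\in\Omega$ for all $1\leq i\leq m$, provided that $\omega$ is close enough to $1$.

Set $(u_1,v_1)=(b,\emptyset)$ and $(u_2,v_2)=(\emptyset,b)$.
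For $1\leq i\leq2k$ let $(u_{i+2},v_{i+2})$ be $(a,\emptyset)$ if $e_i=1$, and $(\emptyset,a)$ if $e_i=-1$.
Applying $\Ad(e^\zeta)$ to the relation above gives $\sum_{i=1}^m\Ad(\gamma_i)\log(u_iv_i^{-1})=0$.
By Proposition \ref{lifting}, there are moderate sequences $g_i$, with scaling limits $\gamma_i$, such that
\[
\prod_{i=1}^mg_i(u_iv_i^{-1})g_i^{-1}=1
\]
for almost all $R$.
Put $g_0=1$.
The sequence $v_{i-1}^{-1}g_{i-1}^{-1}g_i$ has scaling limit $\gamma_{i-1}^{-1}\gamma_i\in\Omega$.
So for almost all $R$ it is represented by a word $c_i$, which contains both letters, by Lemma \ref{Omega}(c).

Fix one $R$ with all these properties, and define $u,v$ by (\ref{u and v}).
Then $p_i=g_i$ in $\Gamma$, and (\ref{difference}) shows that $u\sim_kv$.
Deleting $k$ letters $a$ and one letter $b$ turns each of $u,v$ into $c_1\cdots c_m$.
Finally, $u$ begins with $c_1bc_2$, while $v$ begins with $c_1c_2b$.
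These prefixes have the same length, and they differ because $c_2$ is not a power of $b$.
Hence $u\neq v$.
\end{proof}

\section{Examples}
\label{section on examples}
Write $f(t)$ for the value of $f(n,t)$ for large $n$.

\begin{exam}
For $k=2,3$ the least Hamming distance $2k$ is attained by the short pairs
\[
abba\sim_2baab,\qquad abbbaab\sim_3baabbba.
\]
They correspond to the solutions $\{0,3\},\{1,2\}$ and $\{0,4,5\},\{1,2,6\}$.
\end{exam}

\begin{exam}
The first case not settled in \cite{GM17} is $t=5$.
The sets
\[
\{0,4,8,16,17\},\qquad\{1,2,10,14,18\}
\]
have equal power sums up to exponent $4$.
Hence $f(5)=6$, and the least Hamming distance between distinct $5$-equivalent words is $10$.

Ideal solutions are known for all sizes $t\leq10$ and for $t=12$ (see \cite{BI94}, \cite{BLP03}), so $f(t)=t+1$ in all these cases.
For instance, the solution
\[
\pm\{22,61,86,127,140,151\},\qquad\pm\{35,47,94,121,146,148\}
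\]
of degree $11$ yields two words which differ in just $24$ positions, and in which each of the $4096$ words of length $12$ occurs equally often as a subword.
\end{exam}

\begin{exam}
For arbitrary $d$ let $s=d(d+1)/2+1$.
The $\binom Ms$ subsets of $\{1,\ldots,M\}$ of size $s$ give at most $s^dM^{s-1}$ different vectors of power sums with exponents $1,\ldots,d$.
For large $M$ two of these vectors coincide, which is the upper bound in (\ref{PTE bounds}).
Whether $P(d)=o(d^2)$ is an old open question (see \cite{BI94}).
By Theorem A, it is equivalent to the question whether $f(t)/\sqrt t\to\infty$.
\end{exam}

\begin{rem}
If $u\sim_kv$, then $u=v$ is an identity in the group of upper-triangular unipotent $(k+1)\times(k+1)$ matrices over any ring.
Indeed, for two such matrices $S,T$ one may substitute $S-1$ and $T-1$ for $X$ and $Y$ in $\mu(u)=\mu(v)$.
By Theorem B, these groups therefore satisfy a nontrivial semigroup identity whose two sides differ in at most $k^2-k+2$ positions.
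\end{rem}

\end{document}
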